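\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ACor}{ACor}

\title[Binary sequences with a low correlation]{Binary sequences with a low correlation of length $q+1$ and of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large families of binary sequences with correlation close to the square root of the length have mostly been constructed for special lengths. For an odd prime power $q$, Jin, Ma and Xing obtained $q-2$ sequences of length $q+1$ with correlation at most $4+\lfloor2\sqrt q\rfloor$. In this paper, we sharpen their theorem and extend it to larger families and to all lengths. At length $q+1$ and size $q-2$, our bound never exceeds theirs, and it equals $2\sqrt q$ when $q$ is a square. For almost every $N$, we construct $N$ sequences of length $N$ with correlation below $4\sqrt N+8$. For every $N$, we construct families of any polynomial size with correlation $O(\sqrt N\log\log N)$, and families of any fixed size with correlation $O(\sqrt N)$. The last two bounds also hold for aperiodic correlation.
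\end{abstract}

\maketitle

\section{Introduction}
A spread spectrum system separates its users by giving them binary sequences whose shifts are nearly orthogonal. One therefore wants many sequences of a given length $N$ with a small correlation. By the Welch bound \cite{Welch}, two or more sequences always have correlation at least $\sqrt{N/2}$. In characteristic two, the order $\sqrt N$ is attained at length $2^n-1$ by the Gold and Kasami sequences \cite{Gold,Kasami}. It is attained at length $2^n+1$ via cyclotomic function fields \cite{JMXeven}, and at lengths near $2^n$ via elliptic curves \cite{XKD,JMXZ}.

In odd characteristic, the constructions rest on the quadratic character. Paterson \cite{Pat} treated the length $p^2$ for primes $p\equiv3\pmod4$, Rushanan \cite{Rus} treated prime lengths, and Jin {\it et al.} \cite{Jin21} treated the lengths $p$ and $q-1$. In 2022, Jin, Ma and Xing \cite[Theorem 3.17]{JMX} obtained a family of length $q+1$, size $q-2$ and correlation at most $4+\lfloor2\sqrt q\rfloor$ for every odd prime power $q$. The later papers \cite{JMXZ,LZF} still list this bound for that length. Recently, Liu, Zhang and Fu \cite{LZF} used a cyclic elliptic curve with $N=q+1+t$ points. For $d$ coprime to $N$, they state the size $q^{d-1}-1$ and the bound $(2d+1)\lfloor2\sqrt q\rfloor+|t|+2d$.

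All of these constructions tie the length to a finite field. Truncating a character sequence gives any length, but the usual estimate is then $O(\sqrt N\log N)$, see \cite{GMS}. The best bound we know of that holds for all $N$ is $O(\sqrt{N\log N})$, which comes from random sequences \cite{MM,Merai}. This is so even for the aperiodic autocorrelation of a single sequence \cite{Schmidt,Mercer}. McEliece asked for the order of the aperiodic correlation of a family of fixed size. Liu and Liu \cite{LL} discuss this question and obtain the order $\sqrt N$ over alphabets that grow with $N$.

\subsection{Our main results and techniques}
We improve the theorem of \cite{JMX} in its bound, its family size and its range of lengths.

\begin{itemize}
\item {\it Length $q+1$} (Theorem \ref{thm:q}). Let $B$ be the largest integer with $B\le2\sqrt q$ and $B\equiv q+1\pmod 4$. We obtain $q-2$ sequences with correlation at most
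\begin{equation}\label{eq:theta}
\theta(q)=\begin{cases}
B=2\sqrt q&\text{if $q$ is a square},\\
B+2&\text{if $q\equiv3\ (\mathrm{mod}\ 4)$ and $q+1+B\equiv4\ (\mathrm{mod}\ 8)$},\\
B+4&\text{otherwise}.
\end{cases}
\end{equation}
For $q=25,27,81$ this gives $10,10,18$, whereas the families of \cite{JMX} have correlation exactly $14,12,22$. For every even $d$, we also obtain about $q^{d-1}$ sequences with correlation at most $(d-1)\lfloor2\sqrt q\rfloor+2d$.

\item {\it Almost every length} (Theorem \ref{thm:almost}). Let $d$ be even. For all but $O(X^{3/5+\varepsilon})$ lengths $N\le X$, we obtain $N^{d-1}$ sequences with correlation below $2d\sqrt N+4d$. The leading term is less than half of that in \cite{LZF}.

\item {\it Every length} (Theorems \ref{thm:all} and \ref{thm:fixed}). We obtain $N^{d-1}$ sequences with correlation $O(d\sqrt N\log\log N)$, and any fixed number of sequences with correlation $O(\sqrt N)$. Both bounds hold aperiodically. The second one answers McEliece's question over the binary alphabet.
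\end{itemize}

Table \ref{tab:1} compares the parameters. The results have three limitations. We do not lower the leading term $2\sqrt q$ at size $q-2$, and for some $q$ the number $\theta(q)$ equals the earlier bound. The passage to almost every length costs a factor of two. The bounds for every length have large constants, so their gain over random sequences is asymptotic.

\begin{table}[ht]
\caption{PARAMETERS OF SEQUENCE FAMILIES}\label{tab:1}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Sequence&Length $N$&Family Size&Bound of Correlation\\ \midrule
Gold \cite{Gold}&$2^n-1$, $n$ odd&$N+2$&$1+\sqrt{2(N+1)}$\\
Jin et al. \cite{JMXeven}&$2^n+1$&$N-2$&$2\sqrt{N-1}$\\
Paterson \cite{Pat}&$p^2$, $p\equiv3\ (\mathrm{mod}\ 4)$&$N$&$5+4\sqrt N$\\
Jin et al. \cite{Jin21}&$q-1$&$N+3$&$6+2\sqrt q$\\
Jin et al. \cite{JMX}&$q+1$&$q-2$&$4+\lfloor2\sqrt q\rfloor$\\
Liu et al. \cite{LZF}&$q+1+t$, odd&$q-1$&$4+5\lfloor2\sqrt q\rfloor+|t|$\\
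Random&every $N$&$N^{O(1)}$&$O(\sqrt{N\log N})$\\ \midrule
Theorem \ref{thm:q}&$q+1$&$q-2$&$\theta(q)$\\
Theorem \ref{thm:q}&$q+1$, $q$ a square&$q-2$&$2\sqrt q$\\
Theorem \ref{thm:q}&$q+1$&$q^3-O(q^2)$&$8+3\lfloor2\sqrt q\rfloor$\\
Theorem \ref{thm:almost}&almost every $N$&$N$&$8+4\sqrt N$\\
Theorem \ref{thm:all}&every $N$&$N^{O(1)}$&$O(\sqrt N\log\log N)$\\
Theorem \ref{thm:fixed}&every $N$&$O(1)$&$O(\sqrt N)$\\
\bottomrule
\end{tabular}
\end{table}

We now outline the methods. As in \cite{XKD,JMX,LZF}, we evaluate a character along an orbit of an automorphism of a function field. We index the sequences by quadratic extensions with few ramified places, so that poles of even order cost nothing. The additive term $4$ in \cite{JMX} comes from the ramified places, where the character has no natural sign. We choose these signs so that their contributions cancel when the relevant elliptic curve has extremal trace. In the first two cases of \eqref{eq:theta}, the points of order four on that curve force this cancellation. For almost every length, we select the field to fit the prescribed group order, as in \cite{BS}.

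To reach every length, we let a character sequence fade linearly to zero over its first and last $N/\log N$ entries. Completing the character sums then costs a factor $\log\log N$ instead of $\log N$. The faded entries are so few that rounding them to signs costs only $O(\sqrt N)$. The separate ingredients are known. Smoothing of character sums appears in \cite{LPS}. Building a bounded sequence and then rounding it is a standard route to flat polynomials \cite{Kahane,OpenAI}, and our rounding uses the pessimistic estimators of \cite{Rag}. For a family of fixed size, we remove the factor $\log\log N$ by fading an $m$-sequence and averaging over its primitive element, in the spirit of \cite{MV}. Numerical evidence that typical $m$-sequences have aperiodic autocorrelation of order $\sqrt N$ was given in \cite{DJ}.

\subsection{Organization of this paper}
Section \ref{sec:2} collects definitions and known results. Section \ref{sec:3} develops the construction from quadratic extensions and treats the length $q+1$. Section \ref{sec:4} treats arbitrary lengths. Section \ref{sec:5} gives an algorithm, an example and a numerical comparison.

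\section{Preliminaries}\label{sec:2}
This section fixes notation and states the results that we quote. Logarithms are natural, and $e(x)=e^{2\pi ix}$. The quadratic character of a finite field of odd order is denoted by $\eta$, with $\eta(0)=0$.

\subsection{Binary sequences and their correlation}
For $\bx,\by\in\mathbb R^N$ and $0\le t\le N-1$, put
\[
C_t(\bx,\by)=\sum_{n=0}^{N-1}x_ny_{(n+t)\bmod N},\qquad
R_t(\bx,\by)=\sum_{n=0}^{N-1-t}x_ny_{n+t}.
\]
A family of length $N$ and size $M$ is a list $\mS=(\bs_1,\dots,\bs_M)$ of elements of $\{1,-1\}^N$. A triple $(i,k,t)$ is {\it nontrivial} if $i\ne k$ or $t\ne0$. The correlation $\Cor(\mS)$ is the maximum of $|C_t(\bs_i,\bs_k)|$ over nontrivial triples. The aperiodic correlation $\ACor(\mS)$ is defined in the same way from $R_t$. If $\Cor(\mS)<N$, then the members of $\mS$ are distinct, even up to shift and sign. Since $C_t(\bx,\by)=R_t(\bx,\by)+R_{N-t}(\by,\bx)$ for $t\ne0$, we have
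\begin{equation}\label{eq:aper}
\Cor(\mS)\le2\ACor(\mS).
\end{equation}

\subsection{Rational and elliptic function fields}\label{subsec:fields}
Let $q$ be odd. We use two kinds of function field $E/\F_q$ of genus $g$. Each has $N$ rational places and an automorphism $\sigma$ of order $N$.

\begin{itemize}
\item $g=0$. Here $E=\F_q(u)$ and $\sigma(u)=-b/(u+a)$, where $u^2+au+b$ is a primitive polynomial. The order of $\sigma$ is $N=q+1$ by \cite[Theorem 3.6]{JMX}. Each nontrivial power of $\sigma$ fixes exactly two geometric points, the roots of $u^2+au+b$. They form a place $Q$ of degree two.
\item $g=1$. Here $E$ is the function field of an elliptic curve whose rational points form a cyclic group of order $N$, and $\sigma$ is the translation by a generator. Nontrivial powers of $\sigma$ fix no point.
\end{itemize}
In both cases the rational places are $P_j=\sigma^j(P_0)$ with $j\in\Z/N\Z$. The group of divisor classes of degree zero is cyclic of order $N^g$. The next two results supply fields of the second kind.

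\begin{lemma}[R\"uck \cite{Ruck}]\label{lem:ruck}
Let $p\ge5$ be a prime, and let $N$ be an integer with $0<|p+1-N|<2\sqrt p$. Then some elliptic curve over $\F_p$ has a cyclic group of rational points of order $N$.
\end{lemma}

\begin{lemma}[Heath-Brown \cite{HB}]\label{lem:gaps}
Let $p_n$ be the $n$-th prime and let $\varepsilon>0$. The sum of the gaps $p_{n+1}-p_n$ with $p_n\le X$ and $p_{n+1}-p_n\ge\sqrt{p_n}$ is $O_\varepsilon(X^{3/5+\varepsilon})$.
\end{lemma}

\subsection{Kummer extensions}
For $z\in E^*$, let $D(z)$ be the sum of the places at which $z$ has odd valuation. Let $P$ be a rational place with local parameter $\pi$. We put $\chi_z(P)=0$ if $\nu_P(z)$ is odd, and $\chi_z(P)=\eta\big((z\pi^{-\nu_P(z)})(P)\big)$ otherwise. This value is independent of $\pi$ and is unchanged when $z$ is multiplied by a square. Moreover, $\chi_z(P_{j+t})=\chi_{\sigma^{-t}(z)}(P_j)$. We write $S(z)=\sum_j\chi_z(P_j)$.

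\begin{lemma}\label{lem:kummer}
Suppose that $z\notin\F_q^*E^{*2}$, and let $\delta=\deg D(z)$. Then $|S(z)|\le(\delta/2-1)\lfloor2\sqrt q\rfloor$ if $g=0$, and $|S(z)|\le\delta\sqrt q$ if $g=1$.
\end{lemma}
\begin{proof}
The field $F=E(\sqrt z)$ has full constant field $\F_q$ and $N+S(z)$ rational places. Its genus is $2g-1+\delta/2$ by \cite[Proposition 3.7.3]{St}. For $g=0$, apply the Serre bound \cite[Theorem 5.3.1]{St}. For $g=1$, the quotient of the zeta functions of $F$ and $E$ is a polynomial of degree $\delta$ whose inverse roots have modulus $\sqrt q$ \cite[Chapter 9]{Rosen}. The sum of these inverse roots is $-S(z)$.
\end{proof}

\subsection{Exponential sums}
We need Weil's bound in the following form, see \cite[Chapter II, Theorems 2C$'$ and 2G]{WS}.

\begin{lemma}\label{lem:weil}
Let $p$ be an odd prime, and let $f\in\F_p[X]$ be monic and not a square. Then $\big|\sum_{n\in\F_p}\eta(f(n))e(hn/p)\big|\le\deg(f)\sqrt p$ for every $h\in\Z$.
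\end{lemma}

The next consequence of the work of Deligne and Katz is used only in Subsection \ref{subsec:fixed}.

\begin{lemma}\label{lem:katz}
Let $q$ be a power of $2$, let $\psi(x)=(-1)^{\mathrm{Tr}(x)}$ and let $c\in\F_q^*$. Let $a_1,a_2,b_1,b_2$ be odd positive integers with $\{a_1,a_2\}\ne\{b_1,b_2\}$ as multisets. Then
\[
\bigg|\sum_{\substack{x_1,\dots,x_4\in\F_q^*\\ x_1^{a_1}x_2^{a_2}=c\,x_3^{b_1}x_4^{b_2}}}\psi(x_1+x_2+x_3+x_4)\bigg|\le(a_1+a_2+b_1+b_2)\,q^{3/2}.
\]
\end{lemma}
\begin{proof}
The sum is the trace of Frobenius on the stalk at $c$ of the multiplicative $!$-convolution of the four complexes $[a]_*\mathcal L_\psi[1]$, where $a=a_1,a_2,-b_1,-b_2$. By \cite[8.9.1]{Katz}, this convolution is geometrically a translate of a hypergeometric complex. Its upper list consists of the characters of order dividing $a_1$ together with those of order dividing $a_2$. Its lower list is formed in the same way from $b_1,b_2$.

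The two lists differ, so they do not cancel completely. By \cite[8.4.2 and 8.4.10]{Katz}, the constituents are one hypergeometric sheaf and one Kummer sheaf for each cancelled pair, all placed in degree $-1$. Hence only $H^3_c$ of the variety of summation contributes, and its dimension is at most $\max(a_1+a_2,b_1+b_2)$. Its weights are at most $3$ by \cite[3.3.1]{Del}.
\end{proof}

\section{Binary sequences with a low correlation of length $q+1$}\label{sec:3}
Throughout this section $q$ is odd. The first subsection applies to both kinds of function field in Subsection \ref{subsec:fields}. The other two concern the rational function field.

\subsection{Orbits of quadratic extensions}
Let $d\ge2$ be even. We call a class $[z]\in E^*/\F_q^*E^{*2}$ {\it admissible} if $D(z)$ has degree $d$ and is fixed by no nontrivial power of $\sigma$. The group $\langle\sigma\rangle$ acts freely on the admissible classes. Let $M_d$ be the number of orbits.

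\begin{prop}\label{prop:count}
There is a positive integer $c_d$, depending only on $d$, such that $M_d\ge q^{d-1}-c_dq^{d-2}$. Moreover, $M_2=q-2$ if $g=0$, and $M_2\ge q-3$ if $g=1$.
\end{prop}
\begin{proof}
By a {\it pair of degree $d$} we mean a divisor class $A$ of degree $d/2$ together with an effective divisor $D$ in the class $2A$. Writing $(z)=D(z)-2A_0$ and taking the class of $A_0$ gives a bijection between the classes $[z]$ with $\deg D(z)=d$ and the pairs in which $D$ has no repeated place. By the Riemann--Roch theorem, the number of all pairs is
\[
N^g\,\frac{q^{d+1-g}-1}{q-1}\ge Nq^{d-1}.
\]
Each $D$ occurs in at most two pairs, since the class group of degree zero is cyclic. A function field of genus at most one has $O(q^j)$ effective divisors of degree $j$.

Suppose that $D$ has a repeated place of degree $j\ge1$. There are $O(q^j\cdot q^{d-2j})$ such divisors, so they account for $O_d(q^{d-1})$ pairs in total.

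Suppose next that $D$ has no repeated place and is fixed by some $\tau\in\langle\sigma\rangle$ of prime order $\ell$. After removing $Q$ if it occurs, $D$ is the conorm of an effective divisor of degree at most $d/\ell$ of the fixed field of $\tau$. If $\ell>d$, this forces $D=Q$. So there are $O_d(q^{d/2})$ such divisors. All remaining pairs give admissible classes. Dividing by $N\ge(\sqrt q-1)^2$ proves the first claim.

Now let $d=2$. A divisor $D\ne Q$ without repeated places has a nontrivial stabilizer exactly when $N$ is even and $D$ is the conorm of a rational place of the fixed field of $\sigma^{N/2}$. That field is rational if $g=0$ and isogenous to $E$ if $g=1$, so it has $N$ rational places. For $g=0$, the number of admissible classes is therefore $(q^2+q+1)-N-N-1=N(q-2)$. For $g=1$, it is at least $N(q+1)-2N-2N=N(q-3)$.
\end{proof}

Choose $z_1,\dots,z_{M_d}\in E^*$ representing the orbits. Define $\bs_i=(s_{i,0},\dots,s_{i,N-1})$ by
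\begin{equation}\label{eq:seq}
s_{i,j}=\chi_{z_i}(P_j)\quad\text{whenever }\chi_{z_i}(P_j)\ne0,
\end{equation}
and give the remaining entries arbitrary signs. Let $\mS_d$ be the resulting family.

\begin{prop}\label{prop:cor}
We have $\Cor(\mS_d)\le(d-1)\lfloor2\sqrt q\rfloor+2d$ if $g=0$, and $\Cor(\mS_d)\le2d\sqrt q+2d$ if $g=1$.
\end{prop}
\begin{proof}
Let $(i,k,t)$ be nontrivial, and put $z=z_i$ and $z'=\sigma^{-t}(z_k)$. Then $[z]\ne[z']$, so $zz'\notin\F_q^*E^{*2}$. Also $\deg D(zz')\le2d$. The difference $s_{i,j}s_{k,j+t}-\chi_{zz'}(P_j)$ vanishes if $P_j$ lies in neither $D(z)$ nor $D(z')$. Its modulus is $1$ if $P_j$ lies in exactly one of them, and at most $2$ if $P_j$ lies in both. Hence $|C_t(\bs_i,\bs_k)-S(zz')|\le2d$, and Lemma \ref{lem:kummer} gives the result.
\end{proof}

\subsection{Signs at the ramified places}
Let $g=0$ and $d=2$. The divisor $D(z)$ is then either a place of degree two or a sum of two rational places. In the second case we call $z$ {\it split}. Put $\kappa=-\eta(-1)$. We impose the following rule, which is preserved by cyclic shifts.

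\medskip
\noindent{\bf Sign rule.} {\it If $z$ is split, then the two entries left open by \eqref{eq:seq} have product $\kappa$.}
\medskip

\begin{lemma}\label{lem:bal}
Under the sign rule, the number of entries $-1$ in the sequence attached to $z$ is $N/2\pm1$ if $z$ is split and $q\equiv3\pmod4$. In all other cases it is $N/2$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:kummer} gives $S(z)=0$. If $z$ is split, the two remaining entries are opposite for $q\equiv1\pmod4$ and equal for $q\equiv3\pmod4$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $\alpha\ne\beta$ be elements of $\F_q^*$, and suppose that the elliptic curve $y^2=v(v-\alpha)(v-\beta)$ has $q+1+S$ rational points. Then $|S|=B$ or $|S|\le B-4$. If $|S|=B$ and $q$ falls under one of the first two cases of \eqref{eq:theta}, then $\eta(\alpha\beta)=-\kappa$.
\end{lemma}
\begin{proof}
All points of order two are rational, so $4$ divides $q+1+S$. As $q+1$ is even, we get $|S|\equiv q+1\equiv B\pmod4$. The first claim follows from Hasse's bound.

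The double of $(v,y)$ has first coordinate $(v^2-\alpha\beta)^2/(4y^2)$. Hence the geometric points with $v^2=\alpha\beta$ have order four.

Let $q$ be a square and $|S|=2\sqrt q$. The characteristic polynomial of the Frobenius endomorphism is a square, so this endomorphism is multiplication by the odd integer $\pm\sqrt q$. It acts as $\pm1$ on the points of order four and therefore fixes their first coordinates. Thus $\eta(\alpha\beta)=1=-\kappa$.

Let $q\equiv3\pmod4$, $q+1+B\equiv4\pmod8$ and $|S|=B$. Since $4\mid B$, the orders $q+1\pm B$ of the curve and its quadratic twist are both $4$ modulo $8$. If $\alpha\beta$ were a square, one of these two curves would have a rational point of order four in addition to its full rational $2$-torsion. Its order would then be divisible by $8$. Thus $\eta(\alpha\beta)=-1=-\kappa$.
\end{proof}

\begin{prop}\label{prop:sharp}
If $q\ge5$ and the family $\mS_2$ obeys the sign rule, then $\Cor(\mS_2)\le\theta(q)$.
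\end{prop}
\begin{proof}
Let $(i,k,t)$ be nontrivial. Put $z=z_i$, $z'=\sigma^{-t}(z_k)$, $C=C_t(\bs_i,\bs_k)$ and $S=S(zz')$. Then $D(z)\ne D(z')$, the integer $C$ is even, and $|S|\le\lfloor2\sqrt q\rfloor\le B+3$. If $q$ is a square, then $|S|\le B$.

{\it Case 1: neither function is split.} Here $C=S$. So $|C|\le B+2$, and $|C|\le B$ if $q$ is a square.

{\it Case 2: exactly one function is split.} Here $|C-S|\le2$. So $|C|\le B+4$, and $|C|\le B+2$ if $q$ is a square. Two binary sequences with $m$ and $m'$ entries $-1$ have inner product congruent to $N+2(m+m')$ modulo $4$. By Lemma \ref{lem:bal}, we have $|C|\equiv B\pmod4$ if $q\equiv1\pmod4$, and $|C|\equiv B+2\pmod4$ if $q\equiv3\pmod4$. Hence $|C|\le B$ if $q$ is a square, and $|C|\le B+2$ if $q\equiv3\pmod4$.

{\it Case 3: both are split and their divisors share a place.} Then $\deg D(zz')=2$, so $S=0$ and $|C|\le4\le\theta(q)$.

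{\it Case 4: both are split and their divisors are disjoint.} Choose a generator $v$ of $E$ whose zero and pole are the places of $D(z)$. Up to squares,
\[
z=\gamma v,\qquad z'=\gamma'(v-\alpha)(v-\beta)
\]
with $\alpha,\beta,\gamma,\gamma'\in\F_q^*$ and $\alpha\ne\beta$. The curve of Lemma \ref{lem:four} has $q+1\pm S$ rational points.

The difference $C-S$ is the sum of the four terms of $C$ at $v=0,\infty,\alpha,\beta$. The values of $\chi_{z'}$ at $0$ and $\infty$ are $\eta(\gamma'\alpha\beta)$ and $\eta(\gamma')$. By the sign rule, the first two terms therefore have product $\kappa\eta(\alpha\beta)$. The values of $\chi_z$ at $\alpha$ and $\beta$ are $\eta(\gamma\alpha)$ and $\eta(\gamma\beta)$, so the last two terms have the same product. Consequently $|C-S|\le4$, and $C=S$ whenever $\eta(\alpha\beta)=-\kappa$. Lemma \ref{lem:four} now gives $|C|\le B+4$ in general, and $|C|\le B$ in the first two cases of \eqref{eq:theta}.
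\end{proof}

\subsection{Binary sequences of length $q+1$}
We can now state the result for the lengths considered in \cite{JMX}.

\begin{theorem}\label{thm:q}
Let $q$ be an odd prime power.
\begin{itemize}
\item[(i)] There is a family of binary sequences of length $q+1$ and size $q-2$ with correlation at most $\theta(q)\le4+\lfloor2\sqrt q\rfloor$. In particular, its correlation is at most $2\sqrt q$ if $q$ is a square. The entries of each sequence have sum $0$ if $q\equiv1\pmod4$, and sum $0$ or $\pm2$ otherwise.
\item[(ii)] For every even $d\ge2$, there is a family of length $q+1$ and size at least $q^{d-1}-c_dq^{d-2}$ with correlation at most $(d-1)\lfloor2\sqrt q\rfloor+2d$.
\end{itemize}
\end{theorem}
\begin{proof}
For $q\ge5$, part (i) follows from Proposition \ref{prop:count}, Lemma \ref{lem:bal} and Proposition \ref{prop:sharp}. For $q=3$, take the sequence $(1,1,1,-1)$. Part (ii) follows from Propositions \ref{prop:count} and \ref{prop:cor}.
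\end{proof}

\section{Binary sequences with a low correlation of arbitrary length}\label{sec:4}
The lengths $q+1$ form a set of density zero. In this section we first reach a set of density one, and then all lengths.

\subsection{Almost every length}
We apply the genus one case of Section \ref{sec:3} over a prime field slightly larger than $N$.

\begin{theorem}\label{thm:almost}
Let $d\ge2$ be even, and let $c_d$ be as in Proposition \ref{prop:count}, with $c_2=3$. Let $N\ge4$, and suppose that there is a prime $p$ with $N+c_d\le p\le N+2\sqrt N$. Then there is a family $\mS$ of binary sequences of length $N$ and size $N^{d-1}$ with
\[
\Cor(\mS)\le 2d\sqrt p+2d<2d\sqrt N+4d.
\]
Such a prime exists for all but $O_{d,\varepsilon}(X^{3/5+\varepsilon})$ integers $N\le X$.
\end{theorem}
\begin{proof}
We have $\sqrt p<\sqrt N+1$, and hence $0<p+1-N<2\sqrt p$. Lemma \ref{lem:ruck} gives a cyclic elliptic curve of order $N$ over $\F_p$. By Proposition \ref{prop:count}, we have $M_d\ge p^{d-2}(p-c_d)\ge N^{d-1}$. Proposition \ref{prop:cor} bounds the correlation.

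If no such prime exists, then $N+c_d$ lies strictly between consecutive primes $p_n$ and $p_{n+1}$ with $p_{n+1}-p_n>2\sqrt N-c_d$. For large $N$ this gap exceeds $\sqrt{p_n}$. Lemma \ref{lem:gaps} bounds the number of integers in such gaps.
\end{proof}

It is conjectured that $p_{n+1}-p_n=o(\sqrt{p_n})$, which would leave only finitely many exceptions. The remaining results need nothing about primes beyond Bertrand's postulate.

\subsection{Windows and rounding}
Let $N\ge16$ and $L=\lceil N/\log N\rceil$, so that $L\le N/2$. Define
\[
w(n)=\min\Big\{1,\frac{n+1}L,\frac{N-n}L\Big\}\quad\text{for }0\le n\le N-1,
\]
and $w(n)=0$ for all other integers $n$. At most $2N/\log N$ of the values $w(0),\dots,w(N-1)$ differ from $1$. We write $\Delta W(n)=W(n+1)-W(n)$ and $\widehat W(\xi)=\sum_nW(n)e(-n\xi)$.

\begin{lemma}\label{lem:window}
Let $0\le t\le N-1$ and $W(n)=w(n)w(n+t)$. Let $T\ge N$ be odd and put $H=\lceil T/L\rceil$. Then $\|\Delta W\|_1\le2$, and
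\[
\frac1T\sum_{H<|h|<T/2}|\widehat W(h/T)|\le\frac32,\qquad
\frac1T\sum_{|h|<T/2}|\widehat W(h/T)|\le\log H+\frac72.
\]
\end{lemma}
\begin{proof}
The function $w$ is positive and concave on its support. So $W$ is log-concave on an interval and zero outside it. It is therefore unimodal, which gives $\|\Delta W\|_1\le2$. We also have $\|\Delta w\|_1=2$, $\|\Delta w\|_\infty=1/L$ and $\|\Delta^2w\|_1=4/L$. The product rule gives
\[
\|\Delta^2W\|_1\le2\|\Delta^2w\|_1+2\|\Delta w\|_\infty\|\Delta w\|_1=12/L.
\]
Now $\widehat{\Delta W}(\xi)=(e(\xi)-1)\widehat W(\xi)$, and $|e(\xi)-1|\ge4|\xi|$ for $|\xi|\le1/2$. Hence
\[
\frac1T|\widehat W(h/T)|\le\min\Big\{\frac1{2|h|},\frac{3T}{4Lh^2}\Big\}\quad\text{for }0<|h|<T/2.
\]
The terms with $|h|>H$ contribute at most $3T/(2LH)\le3/2$. Those with $0<|h|\le H$ contribute at most $1+\log H$. The term $h=0$ contributes at most $1$.
\end{proof}

\begin{lemma}\label{lem:round}
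Let $r\ge1$. Suppose that each of $\bx_1,\dots,\bx_M\in[-1,1]^N$ has at most $r$ entries different from $\pm1$. Then there are binary sequences $\bs_1,\dots,\bs_M$ such that every nontrivial triple satisfies
\[
|R_t(\bs_i,\bs_k)-R_t(\bx_i,\bx_k)|\le4\sqrt{r\log(2M^2N)}.
\]
\end{lemma}
\begin{proof}
We replace the fractional entries by signs, one at a time. For a nontrivial triple $\rho=(i,k,t)$, let $Y_\rho$ be the change in $R_t(\bx_i,\bx_k)$ so far. Let $n_\rho\le2r$ be the number of fractional entries that remain in the one or two vectors involved. Put $\lambda=\sqrt{\log(2M^2N)/(4r)}$ and
\begin{equation}\label{eq:pot}
\Psi=\sum_\rho\cosh(\lambda Y_\rho)\exp(2\lambda^2n_\rho).
\end{equation}
Initially $\Psi\le M^2N\exp(4\lambda^2r)$.

Since $\rho$ is nontrivial, no entry is multiplied by itself in $R_t(\bx_i,\bx_k)$. This correlation is thus an affine function of each single entry, with slope at most $2$ in modulus. Suppose that a fractional entry $x$ is replaced by $\pm1$ with probabilities $(1\pm x)/2$. For each triple involving its vector, $n_\rho$ drops by one, and $Y_\rho$ changes by a random variable $Z$ of mean zero whose range has length at most $4$. Hoeffding's lemma gives $\EE\exp(\pm\lambda Z)\le\exp(2\lambda^2)$. The other terms of $\Psi$ are unchanged. So $\Psi$ does not increase on average, and we choose a sign for which it does not increase.

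At the end, $\exp(\lambda|Y_\rho|)\le2\Psi\le2M^2N\exp(4\lambda^2r)$ for every $\rho$. Taking logarithms gives the claim.
\end{proof}

\subsection{Every length}
We combine the two lemmas with Weil's bound.

\begin{theorem}\label{thm:all}
Let $N\ge16$, and let $d$ be an integer with $2\le d\le\sqrt N$. There is a family $\mS$ of binary sequences of length $N$ and size $N^{d-1}$ with
\[
\ACor(\mS)\le d\sqrt N\,(3\log\log N+22),\qquad
\Cor(\mS)\le d\sqrt N\,(6\log\log N+44).
\]
\end{theorem}
\begin{proof}
Choose a prime $p$ with $N<p<2N$. There are $p^d-p^{d-1}$ monic squarefree polynomials of degree $d$ over $\F_p$. Since $d<p$, the translations $X\mapsto X+c$ act freely on them, and each orbit has exactly one member whose coefficient of $X^{d-1}$ is zero. So there are $p^{d-2}(p-1)\ge N^{d-1}$ such members. Take $M=N^{d-1}$ of them, say $f_1,\dots,f_M$, and put
\[
x_{i,n}=w(n)\,\eta(f_i(n))\quad\text{for }0\le n\le N-1.
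\]

Let $(i,k,t)$ be nontrivial. The monic squarefree polynomials $f_i(X)$ and $f_k(X+t)$ are distinct, so their product $f$ is not a square. With $W(n)=w(n)w(n+t)$, Fourier inversion modulo $p$ gives
\[
R_t(\bx_i,\bx_k)=\frac1p\sum_{|h|<p/2}\widehat W(h/p)\sum_{n\in\F_p}\eta(f(n))e(hn/p).
\]
We apply Lemma \ref{lem:weil}, and Lemma \ref{lem:window} with $T=p$ and $H\le4\log N$. This yields
\[
|R_t(\bx_i,\bx_k)|\le2d\sqrt{2N}\,(\log\log N+5)\le d\sqrt N\,(3\log\log N+15).
\]

Each $\bx_i$ has at most $2N/\log N+d\le3N/\log N$ entries different from $\pm1$. Also $\log(2M^2N)\le2d\log N$. By Lemma \ref{lem:round}, rounding changes each correlation by at most $4\sqrt{6dN}\le7d\sqrt N$. This proves the first bound, and \eqref{eq:aper} gives the second.
\end{proof}

\subsection{Families of fixed size}\label{subsec:fixed}
The factor $\log\log N$ comes from the frequencies $0<|h|\le H$. For an $m$-sequence, these frequencies carry Gauss sums, and we can make them cancel.

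In this subsection $q$ is a power of $2$, $T=q-1$ and $\psi(x)=(-1)^{\mathrm{Tr}(x)}$. For a character $\chi$ of $\F_q^*$, put
\[
g_h=g_h(\chi)=q^{-1/2}\sum_{x\in\F_q^*}\chi^h(x)\psi(x).
\]
Then $|g_h|\le1$ and $g_{-h}=\overline{g_h}$. Since $\psi(x^2)=\psi(x)$, we also have $g_{2h}=g_h$.

\begin{prop}\label{prop:gauss}
If $q$ is sufficiently large and $1\le H\le q^{1/8}$, then some character $\chi$ of order $T$ satisfies
\[
\sup_{\xi\in\mathbb R}\Big|\sum_{h=1}^H\frac{g_h}h\,e(h\xi)\Big|\le13.
\]
\end{prop}
\begin{proof}
Let $\EE$ denote the average over the characters of order $T$. Let $K\le H$ be a power of $2$, and let $I$ be the set of integers $h\le H$ with $K\le h<2K$. Distinct elements of $I$ have distinct odd parts.

Let $h_1,\dots,h_4\in I$ with $h_1\notin\{h_3,h_4\}$. We replace each $h_j$ by its odd part. Orthogonality of characters and Lemma \ref{lem:katz} then give
\[
\Big|\sum_\chi\chi(c)\,g_{h_1}g_{h_2}\overline{g_{h_3}g_{h_4}}\Big|\le4HTq^{-1/2}\quad\text{for all }c\in\F_q^*,
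\]
where $\chi$ runs over all characters. The indicator of the characters of order $T$ is $\sum_{m\mid T}\frac{\mu(m)}m\sum_{c^m=1}\chi(c)$. Let $\omega$ be the number of primes dividing $T$. Then $T/\varphi(T)\le2^\omega$ and $2^\omega=q^{o(1)}$. For large $q$, it follows that
\begin{equation}\label{eq:moment}
|\EE\,g_{h_1}g_{h_2}\overline{g_{h_3}g_{h_4}}|\le4^{\omega+1}Hq^{-1/2}\le1/K.
\end{equation}

Put $\Phi_K=\sup_\xi|\sum_{h\in I}g_he(h\xi)/h|$. Expanding the square gives
\[
\Phi_K^2\le\frac1K+2\sum_{m=1}^K|U_m|,\qquad U_m=\sum_{h,\,h+m\in I}\frac{g_{h+m}\overline{g_h}}{h(h+m)}.
\]
In $\EE|U_m|^2$ there are at most $K$ diagonal terms, and \eqref{eq:moment} applies to all other terms. Hence $\EE|U_m|^2\le2K^{-3}$. By the Cauchy--Schwarz inequality, $\EE\Phi_K^2\le4K^{-1/2}$, and so $\EE\Phi_K\le2K^{-1/4}$. Summing over $K=1,2,4,\dots$ gives $\EE\sum_K\Phi_K\le2/(1-2^{-1/4})<13$.
\end{proof}

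\begin{theorem}\label{thm:fixed}
There is an absolute constant $c$ with the following property. For every $M\ge1$ and every $N\ge N_0(M)$, there is a family $\mS$ of binary sequences of length $N$ and size $M$ with $\ACor(\mS)\le c\sqrt{MN}$ and $\Cor(\mS)\le2c\sqrt{MN}$.
\end{theorem}
\begin{proof}
Let $q$ be the power of $2$ with $MN<q\le2MN$. For large $N$ we have $H=\lceil T/L\rceil\le q^{1/8}$. Take $\chi$ from Proposition \ref{prop:gauss}, and let $\gamma$ be the primitive element with $\chi(\gamma)=e(1/T)$. Put
\[
x_{i,n}=w(n)\,\psi(\gamma^{n+iN})\quad\text{for }1\le i\le M,\ 0\le n\le N-1.
\]

Let $(i,k,t)$ be nontrivial. Then $0<|(k-i)N+t|<T$, so $\gamma^{iN}+\gamma^{kN+t}=\gamma^a$ for some integer $a$. With $W(n)=w(n)w(n+t)$, we obtain
\[
R_t(\bx_i,\bx_k)=\sum_nW(n)\psi(\gamma^{n+a})=\frac{\sqrt q}T\sum_{|h|<T/2}\widehat W(h/T)\,g_h\,e(-ha/T).
\]
By Lemma \ref{lem:window}, the terms with $h=0$ or $|h|>H$ contribute $O(\sqrt q)$. For the other terms, we have
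\[
\frac1T\widehat W(h/T)=\frac{\widehat{\Delta W}(h/T)}{T(e(h/T)-1)}=\frac1{2\pi\sqrt{-1}\,h}\sum_n\Delta W(n)e(-hn/T)+O(1/T).
\]
For each $n$, we sum over $h$ by Proposition \ref{prop:gauss}, using complex conjugation for $h<0$. Since $\|\Delta W\|_1\le2$, these terms also contribute $O(\sqrt q)$. All implied constants are absolute.

Finally, we apply Lemma \ref{lem:round} with $r=2N/\log N$. For $N\ge2M^2$, it changes each correlation by at most $8\sqrt N$. The periodic bound follows from \eqref{eq:aper}.
\end{proof}

For fixed $M\ge2$, the order $\sqrt N$ is optimal by the Welch bound and \eqref{eq:aper}. For $M=1$, the theorem gives a binary sequence of every length $N$ whose peak sidelobe level is $O(\sqrt N)$. We do not know whether the factor $\log\log N$ can be removed for families of size $N$ at every length.

\section{Algorithm and numerical results}\label{sec:5}
The family in Theorem \ref{thm:q}(i) can be generated by arithmetic in $\F_q$ alone. The steps below use the generator $\sigma^{-1}$ in place of $\sigma$, which does not affect the proofs.

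\begin{center}Construction of binary sequences of length $q+1$\end{center}
\begin{itemize}
\item Step 1: Choose a primitive polynomial $u^2+au+b$ over $\F_q$.
\item Step 2: Put $\alpha_0=\infty$ and $\alpha_{j+1}=-b/(\alpha_j+a)$ for $0\le j<q$.
\item Step 3: For $1\le i\le(q-1)/2$, output the sequence with $s_{i,0}=1$, $s_{i,i}=-\eta(-1)$ and $s_{i,j}=\eta(\alpha_j-\alpha_i)$ for $j\ne0,i$.
\item Step 4: Let $\alpha\mapsto-b/(\alpha+a)$ act on the monic irreducible quadratic polynomials through their roots. Choose one polynomial $f$ from each of the $(q-3)/2$ orbits of size $q+1$.
\item Step 5: For each chosen $f$, output $(1,\eta(f(\alpha_1)),\dots,\eta(f(\alpha_q)))$.
\end{itemize}

The family in Theorem \ref{thm:all} is also obtained deterministically. One writes down the vectors $\bx_i$ and rounds each fractional entry to the sign that gives the smaller value of \eqref{eq:pot}. For fixed $d$, the number of operations is polynomial in $N$.

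\begin{ex}
Let $q=9$, and write $\F_9=\F_3(\iota)$ with $\iota^2=-1$. For $a=1$ and $b=\iota-1$, we find
\[
(\alpha_0,\dots,\alpha_9)=(\infty,\,0,\,1-\iota,\,\iota,\,-\iota,\,1,\,-1+\iota,\,-1-\iota,\,1+\iota,\,-1).
\]
In Step 4 we take $u^2-1-\iota$, $u^2-1+\iota$ and $(u-1)^2-1+\iota$. The seven sequences are
\begin{align*}
\bs_1&=(+,-,-,+,+,+,-,-,-,+),&\bs_5&=(+,-,+,-,-,+,+,-,-,+),\\
\bs_2&=(+,-,-,-,+,+,-,+,+,-),&\bs_6&=(+,-,-,-,-,+,-,+,+,+),\\
\bs_3&=(+,+,-,-,+,-,+,-,+,-),&\bs_7&=(+,+,-,-,+,-,+,-,-,+).\\
\bs_4&=(+,+,+,+,-,-,-,+,-,-),
\end{align*}
All of them are balanced, and the correlation of the family is $6=2\sqrt9$. The bound of \cite{JMX} is $10$ in this case.
\end{ex}

Table \ref{tab:2} covers the six fields for which correlations were computed in \cite{JMX}. Its last column lists the proved upper bound \eqref{eq:theta}. As an instance of Theorem \ref{thm:almost}, the prime $p=10243$ gives $10230$ sequences of length $10230$ with correlation at most $408$.

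\begin{table}[ht]
\caption{COMPARISON AT LENGTH $q+1$}\label{tab:2}
\centering
\begin{tabular}{@{}cccccc@{}}
\toprule
$q$&Length&Family Size&Bound in \cite{JMX}&Computed in \cite{JMX}&$\theta(q)$\\ \midrule
23&24&21&13&12&12\\
25&26&23&14&14&{\bf 10}\\
27&28&25&14&12&{\bf 10}\\
81&82&79&22&22&{\bf 18}\\
125&126&123&26&26&26\\
243&244&241&35&32&32\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{BS} R. Br\"oker and P. Stevenhagen, Efficient CM-constructions of elliptic curves over finite fields, Math. Comp. 76 (2007).
\bibitem{Del} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{DJ} D. Dmitriev and J. Jedwab, Bounds on the growth rate of the peak sidelobe level of binary sequences, Adv. Math. Commun. 1 (2007).
\bibitem{Gold} R. Gold, Maximal recursive sequences with 3-valued recursive cross-correlation functions, IEEE Trans. Inf. Theory 14 (1968).
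\bibitem{GMS} L. Goubin, C. Mauduit and A. S\'ark\"ozy, Construction of large families of pseudorandom binary sequences, J. Number Theory 106 (2004).
\bibitem{HB} D. R. Heath-Brown, The differences between consecutive primes V, Int. Math. Res. Not. (2021).
\bibitem{Jin21} L. Jin et al., Construction of binary sequences with low correlation via multiplicative quadratic character over finite fields of odd characteristics, IEEE Trans. Inf. Theory 67 (2021).
\bibitem{JMXeven} L. Jin, L. Ma and C. Xing, Binary sequences with low correlation via cyclotomic function fields, arXiv:2107.11766.
\bibitem{JMX} L. Jin, L. Ma and C. Xing, Binary sequences with a low correlation via cyclotomic function fields with odd characteristics, arXiv:2210.12647. Journal version by Hu, Jin, Ma and Xing in IEEE Trans. Inf. Theory.
\bibitem{JMXZ} L. Jin, L. Ma, C. Xing and R. Zhu, A new family of binary sequences with a low correlation via elliptic curves, arXiv:2407.18570.
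\bibitem{Kahane} J.-P. Kahane, Sur les polyn\^omes \`a coefficients unimodulaires, Bull. London Math. Soc. 12 (1980).
\bibitem{Kasami} T. Kasami, Weight distribution formula for some class of cyclic codes, Report R-285, University of Illinois, 1966.
\bibitem{Katz} N. M. Katz, Exponential Sums and Differential Equations, Ann. of Math. Stud. 124, Princeton, 1990.
\bibitem{LPS} M. Levin, C. Pomerance and K. Soundararajan, Fixed points for discrete logarithms, ANTS IX, Springer, 2010.
\bibitem{LL} H. Liu and Z. Liu, An explicit upper bound of generalized quadratic Gauss sums and its applications for asymptotically optimal aperiodic polyphase sequence design, arXiv:2601.16599.
\bibitem{LZF} X. Liu, J. Zhang and F.-W. Fu, A new family of binary sequences via elliptic function fields over finite fields of odd characteristics, arXiv:2512.23194.
\bibitem{Merai} L. M\'erai, The cross-correlation measure of families of finite binary sequences: limiting distributions and minimal values, arXiv:1608.02354.
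\bibitem{Mercer} I. Mercer, Improved bounds on the peak sidelobe level of binary sequences, arXiv:1511.05023.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Mean values of character sums, Canad. J. Math. 31 (1979).
\bibitem{MM} J. W. Moon and L. Moser, On the correlation function of random binary sequences, SIAM J. Appl. Math. 16 (1968).
\bibitem{OpenAI} OpenAI, Asymptotically minimal maxima of real Littlewood polynomials, preprint, 2026, github.com/openai/math.
\bibitem{Pat} K. G. Paterson, Binary sequence sets with favorable correlations from difference sets and MDS codes, IEEE Trans. Inf. Theory 44 (1998).
\bibitem{Rag} P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, J. Comput. System Sci. 37 (1988).
\bibitem{Rosen} M. Rosen, Number Theory in Function Fields, Springer, 2002.
\bibitem{Ruck} H.-G. R\"uck, A note on elliptic curves over finite fields, Math. Comp. 49 (1987).
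\bibitem{Rus} J. J. Rushanan, Weil sequences: a family of binary sequences with good correlation properties, Proc. IEEE ISIT, 2006.
\bibitem{Schmidt} K.-U. Schmidt, The peak sidelobe level of random binary sequences, arXiv:1105.5178.
\bibitem{WS} W. M. Schmidt, Equations over Finite Fields: An Elementary Approach, Lecture Notes in Math. 536, Springer, 1976.
\bibitem{St} H. Stichtenoth, Algebraic Function Fields and Codes, 2nd ed., Springer, 2009.
\bibitem{Welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans. Inf. Theory 20 (1974).
\bibitem{XKD} C. Xing, P. V. Kumar and C. Ding, Low-correlation, large linear span sequences from function fields, IEEE Trans. Inf. Theory 49 (2003).
\end{thebibliography}

\end{document}
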